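\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[boxruled,linesnumbered]{algorithm2e}
\usepackage{fullpage}
\usepackage[numbers]{natbib}
\usepackage{hyperref}
\hypersetup{colorlinks=true, citecolor=blue, linkcolor=blue}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\D}{\mathcal{D}}

\title{One Cover Suffices: A Short Proof for the One-way\\
Communication Complexity of Minimum Vertex Cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In the $k$-party one-way model, the edges of an $n$-vertex graph are split among $k$ parties who speak once each, in order, and the last one must output a vertex cover. Derakhshan, Ghasemi, and Rajaraman proved that messages of $O_{k,\epsilon}(n)$ bits suffice for an expected approximation ratio of $2-2^{-k+1}+\epsilon$, and that the constant $3/2$ is optimal for two parties.

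We give a short proof of their theorem. It also removes the $\epsilon$, and each message in our protocol is a single vertex cover, written in $n$ bits. The main idea is a sampling rule: draw vertex covers in blocks, and let each vertex follow the first block that is unanimous about it. The result is again a vertex cover, and its cost is bounded, one vertex at a time, by the convexity of $x^m$. We also give a short, self-contained proof of the $n^{1+\Omega(1/\log\log n)}$ lower bound for two-party protocols that beat $3/2$.
\end{abstract}

\section{Introduction}\label{sec:intro}

This paper concerns the Minimum Vertex Cover (MVC) problem under one-way communication. Each of $k$ parties holds some of the edges of an $n$-vertex graph $G$. Party $1$ sends a message to party $2$, who sends a message to party $3$, and so on, until party $k$ announces a vertex cover of $G$. We want both the messages and the cover to be small.

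Passing along the endpoints of a greedy maximal matching gives a $2$-approximation with $n$-bit messages. Derakhshan, Ghasemi, and Rajaraman~\cite{DGR25} showed that any constant number of parties can do better: the ratio $2-2^{-k+1}+\epsilon$ is achievable with $O_{k,\epsilon}(n)$ bits, and for $k=2$ this is tight up to the $\epsilon$. Their protocol grows a tree of candidate covers, one for each sequence of guesses about the size of the remaining optimum. Its analysis rests on a threshold rounding scheme and on an inequality that is proved by a separate induction. The greedy protocol needs none of this, which suggests the following question.

\begin{question}
Can the ratio $2-2^{-k+1}$ be reached by passing along just one vertex cover, with an elementary analysis?
\end{question}

We show that it can. Throughout, $\tau(G)$ is the size of a minimum vertex cover of $G$.

\newcommand{\maintheorem}{For every $k\ge 2$, there is a randomized $k$-party one-way protocol with $n$-bit messages that always outputs a vertex cover of $G$, of expected size at most $(2-2^{-k+1})\,\tau(G)$. For $k=2$ this ratio is tight: for every constant $\epsilon\in(0,1/2)$, an expected ratio of $3/2-\epsilon$ requires $n^{1+\Omega_\epsilon(1/\log\log n)}$ bits, even on bipartite graphs.}

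\begin{theorem}\label{thm:main}
\maintheorem
\end{theorem}

This contains the main theorem of~\cite{DGR25}, together with the quantitative form of its lower bound. The upper bound is slightly stronger than theirs, since the ratio has no $\epsilon$ and the message length does not depend on $k$. As in~\cite{DGR25}, we place no limit on running time. The only outside results we use are the minimax theorem, Hoeffding's inequality, and the bound on entropy by the logarithm of the support size.

\paragraph*{Relation to streaming algorithms.} A one-pass streaming algorithm yields a one-way protocol for every $k$. Assadi, Jiang, and Xiang~\cite{AJX26} recently proved that no one-pass semi-streaming algorithm approximates MVC within a constant below $2$, even on bipartite graphs. Theorem~\ref{thm:main} shows that $n$ bits beat $2$ when the edges come in a bounded number of batches, each of which can be inspected as a whole.

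\subsection{Our Techniques}

We keep the outline of~\cite{DGR25}. Each party commits to vertices that cover her edges, and her choice comes from a zero-sum game. In this game, a vertex of the optimum that is left to later parties is charged at their approximation ratio. We make two changes.

The first change is to the game. In~\cite{DGR25}, the adversary picks the future edges and the payoff is a ratio. Ratios do not commute with expectations, so the parties guess the denominator, as in~\cite{AB21}. Our adversary picks a vertex cover of the current party's graph, and our payoff is a difference. It is a sum over vertices, so nothing has to be guessed. This removes the tree of covers and the $\epsilon$.

The second change is the main one. To solve the game, one must answer a distribution over vertex covers, with marginals $c_v$, by a single good cover. We draw samples in blocks of $m$, and decide each vertex by the first block whose members all agree about it. This gives a vertex cover that contains $v$ with probability
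\[
\frac{c_v^m}{c_v^m+(1-c_v)^m}.
\]
With these probabilities, \emph{every} vertex contributes at most zero to the expected payoff. In~\cite[Section~3.3]{DGR25}, some vertices contribute a positive amount and others must pay for them. That is the purpose of the balanced threshold, the three vertex classes, and the induction there, and we need none of them.

Section~\ref{sec:warmup} illustrates both changes for two parties, and Section~\ref{sec:k-party} proves the upper bound for all $k$. Section~\ref{sec:lower} proves the lower bound, with an entropy estimate in place of the counting in~\cite{DGR25}. Section~\ref{sec:main} combines the two bounds.

\subsection{Related Work}

The closest work is~\cite{DGR25}, which contains the only earlier proof of the theorem that we know of. Its rounding scheme extends the $3/2$-approximation of Derakhshan, Durvasula, and Haghtalab~\cite{DDH23} for stochastic vertex cover, a problem since settled by van den Brand et al.~\cite{BGP26}. The algorithm of~\cite{DDH23} combines two rules: use a fresh sample from the distribution, or take the vertices with $c_v>1/2$. Our rule interpolates between these, which correspond to $m=1$ and $m\to\infty$.

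For a single vertex, our rule is a simple Bernoulli factory~\cite{KO94}. It mirrors von Neumann's method for unbiasing a coin~\cite{vN51}, which waits for two tosses to disagree. Our observation is that running it on all vertices with the same samples preserves vertex covers, and that its bias is the one the game requires.

The ratio $2-2^{-k+1}$ also appears in online algorithms. Lee and Singla~\cite{LS20} obtain it for fractional vertex cover in bipartite graphs whose edges arrive in $k$ batches; see the discussion in Tang and Zhang~\cite{TZ26}. Our protocol never removes a vertex, so it is also a randomized online algorithm with this ratio for integral covers in general graphs, when $k$ is known and the adversary is oblivious.

The lower bound in~\cite{DGR25} adapts the one of Goel, Kapralov, and Khanna~\cite{GKK12} for matching. It uses their Ruzsa--Szemer\'edi graphs, which refine a construction of Fischer et al.~\cite{FLN02}. We follow the same route.

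\subsection{Preliminaries}

Party $i$ holds $G_i=(V,E_i)$, and $G=(V,E_1\cup\dots\cup E_k)$, where the set $V$ of $n$ vertices is known to all. The input is fixed before the parties toss their private coins. As in~\cite{DGR25}, the output must always be a vertex cover of $G$, and the cost of a protocol is the worst-case length of a message. The expected ratio is at most $\alpha$ if the output has expected size at most $\alpha\,\tau(G)$ on every input.

\smallskip\noindent\textbf{Notation.} We write $\OPT$ for a fixed minimum vertex cover of $G$, and $G[W]$ for the subgraph induced by $W$. For a matching $M$, the set of its endpoints is $V(M)$.

\section{An Overview of the Two-Party Protocol}\label{sec:warmup}

This section is a warm-up, and the formal proof does not rely on it. Alice sends a vertex cover $X$ of her graph $G_1$. Bob extends $X$ to a cover of $G$ with as few vertices as possible. One possible extension is $X\cup\OPT$, so his output has size at most $\tau(G)+|X\setminus\OPT|$. Alice does not know $\OPT$, but she knows that it covers $G_1$. Hence, for the ratio $3/2$, it suffices that her random cover satisfies
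\[
\E|X\setminus C|\le |C|/2\qquad\text{for every vertex cover $C$ of $G_1$.}
\]

By the minimax theorem, we may assume that $C$ is drawn from a distribution known to Alice, and prove the inequality on average over $C$. Let $c_v=\Pr[v\in C]$. Alice repeatedly draws pairs of independent covers from this distribution. For each $v$, she finds the first pair in which both covers contain $v$ or both omit it, and puts $v$ in $X$ in the former case. A pair that omits one end of an edge contains the other end, so $X$ is a cover (Lemma~\ref{lem:blocks}). Since $ab\le (a^2+b^2)/2$,
\[
\Pr[v\in X\setminus C]=\frac{c_v^2}{c_v^2+(1-c_v)^2}\cdot(1-c_v)\le\frac{c_v}{2}.
\]
Summing over $v$ gives $\E|X\setminus C|\le \E|C|/2$, as desired.

\section{The $k$-Party Protocol}\label{sec:k-party}

For $k$ parties, we replace pairs by blocks of size $m$, where party $i$ uses $m=2^{k-i}$. We first solve the game faced by one party, and then analyze the protocol. The sampling rule is verified in Section~\ref{sec:technical}.

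\subsection{A Two-Player Game}

\begin{definition}[Cover Game]\label{def:game}
Fix a graph $H$ and an integer $m\ge1$. Alice picks a vertex cover $X$ of $H$, and simultaneously an adversary picks a vertex cover $C$ of $H$. Alice pays the adversary
\[
U(X,C)=|X|+\Big(2-\frac2m\Big)|C\setminus X|-\Big(2-\frac1m\Big)|C|.
\]
\end{definition}

One should think of $C$ as the part of the optimum not yet chosen. The three terms are then Alice's cost, the cost of the later parties, and their joint budget.

\begin{lemma}\label{lem:pure}
For every distribution $\D$ over vertex covers of $H$, some vertex cover $X$ of $H$ satisfies $\E_{C\sim\D}[U(X,C)]\le0$.
\end{lemma}

\begin{proof}
Let $c_v=\Pr_{C\sim\D}[v\in C]$. Lemma~\ref{lem:blocks} gives a random vertex cover $X$ that contains each $v$ with probability $p_v=c_v^m/(c_v^m+(1-c_v)^m)$. Draw $C\sim\D$ independently of $X$. Then
\[
m\cdot\E[U(X,C)]=\sum_v\Big(mp_v+(2m-2)\,c_v(1-p_v)-(2m-1)\,c_v\Big).
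\]
Fix $v$, and write $p=p_v$, $c=c_v$, and $\bar c=1-c$. The term of $v$ equals
\[
p\,\big(m(\bar c-c)+2c\big)-c
\;=\;\frac{c}{c^m+\bar c^{\,m}}\,\Big(c^m+mc^{m-1}(\bar c-c)-\bar c^{\,m}\Big).
\]
This is at most $0$, because the convex function $x^m$ on $[0,1]$ lies above its tangent at $c$. So $\E[U(X,C)]\le0$, and some outcome of $X$ has the required property.
\end{proof}

\begin{lemma}\label{lem:mixed}
There is a distribution $\mu_{H,m}$ over vertex covers of $H$ such that, for every vertex cover $C$ of $H$,
\[
\E_{X\sim\mu_{H,m}}\Big[|X|+\Big(2-\frac2m\Big)|C\setminus X|\Big]\le\Big(2-\frac1m\Big)|C|.
\]
\end{lemma}

\begin{proof}
The game is finite, so the minimax theorem~\cite{vN28} gives
\[
\min_{\mu}\max_{C}\ \E_{X\sim\mu}[U(X,C)]=\max_{\D}\min_{X}\ \E_{C\sim\D}[U(X,C)],
\]
where $\mu$ and $\D$ range over distributions on vertex covers of $H$. The right side is at most $0$ by Lemma~\ref{lem:pure}.
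\end{proof}

\subsection{The Protocol}

Each party plays the Cover Game once, on those of her edges that are still uncovered.

\begin{algorithm}[ht]
\caption{The step of party $i$}\label{alg:main}
Receive $S_{i-1}\subseteq V$ from party $i-1$, where $S_0=\emptyset$.\\
Let $H=G_i[V\setminus S_{i-1}]$ and $m=2^{k-i}$.\\
Draw $X\sim\mu_{H,m}$ and set $S_i=S_{i-1}\cup X$.\\
If $i<k$, send $S_i$ to party $i+1$. If $i=k$, output $S_k$.
\end{algorithm}

By induction, $S_i$ covers $E_1\cup\dots\cup E_i$, so the output is always a vertex cover of $G$. Each message is a subset of $V$ and takes $n$ bits. It remains to bound the size of the output.

\begin{lemma}\label{lem:approx}
Algorithm~\ref{alg:main} satisfies $\E|S_k|\le(2-2^{-k+1})\,\tau(G)$.
\end{lemma}

\begin{proof}
For $0\le i\le k$, let
\[
\Phi_i=|S_i|+\big(2-2^{\,i-k+1}\big)\,|\OPT\setminus S_i|.
\]
Then $\Phi_0=(2-2^{-k+1})\,\tau(G)$ and $\Phi_k=|S_k|$. Fix $i\ge1$, condition on $S_{i-1}$, and let $H$, $m$, and $X$ be as in the step of party $i$. The set $C=\OPT\setminus S_{i-1}$ is a vertex cover of $H$, so Lemma~\ref{lem:mixed} gives
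\[
\E[\Phi_i\mid S_{i-1}]=|S_{i-1}|+\E\Big[|X|+\Big(2-\frac2m\Big)|C\setminus X|\Big]
\le|S_{i-1}|+\Big(2-\frac1m\Big)|C|=\Phi_{i-1}.
\]
Hence $\E[\Phi_k]\le\Phi_0$.
\end{proof}

\subsection{A Sampling Lemma}\label{sec:technical}

We now prove the fact used in Lemma~\ref{lem:pure}. The sampling below is only part of the analysis, and the parties do not carry it out.

\begin{lemma}\label{lem:blocks}
Let $\D$ be a distribution over vertex covers of $H$, and let $c_v=\Pr_{C\sim\D}[v\in C]$. For every integer $m\ge1$, there is a random vertex cover $X$ of $H$ such that, for all $v$,
\[
\Pr[v\in X]=\frac{c_v^m}{c_v^m+(1-c_v)^m}.
\]
\end{lemma}

\begin{proof}
Draw an infinite sequence of independent covers from $\D$, and cut it into consecutive blocks of $m$ covers. A block is \emph{unanimous} on $v$ if all of its covers contain $v$ or none of them does. These two events have probabilities $c_v^m$ and $(1-c_v)^m$, whose sum is positive. So almost surely each $v$ has a first unanimous block, whose index we call $T_v$. Put $v$ in $X$ if the covers in block $T_v$ contain $v$. The blocks are independent and identically distributed, so $\Pr[v\in X]$ is as claimed.

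Now let $uv$ be an edge of $H$ with $T_u\le T_v$, and suppose $u\notin X$. Every cover in block $T_u$ omits $u$, and therefore contains $v$. This block is thus unanimous on $v$, so $T_v=T_u$ and $v\in X$.
\end{proof}

\section{A Lower Bound for the Two-Party Case}\label{sec:lower}

The next lemma shows that two parties cannot beat the ratio $3/2$ with $O(n)$ bits.

\begin{lemma}\label{lem:lower}
Fix $\epsilon\in(0,1/2)$. Every two-party protocol with expected ratio at most $3/2-\epsilon$ on $n$-vertex bipartite graphs has cost $n^{1+\Omega_\epsilon(1/\log\log n)}$.
\end{lemma}

We need a graph made of many large induced matchings. The construction, from nearly orthogonal directions and periodic layers, is that of~\cite{FLN02,GKK12}. We place it on a torus, where there is no boundary to account for.

\begin{lemma}\label{lem:rs}
Let $\delta\in(0,1)$, let $d\ge1$ be an integer, and put $N=(2d)^d$ and $t=\lfloor e^{\delta^2d/4}\rfloor$. There is a bipartite graph $R$ with $N$ vertices on each side whose edge set is a union of matchings $M_1,\dots,M_t$ with the following properties. All have the same size $r\in[(1-\delta)N/2,\,N/2]$, and for $i\ne j$ no edge of $M_i$ has both ends in $V(M_j)$.
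\end{lemma}

\begin{proof}
Choose $z_1,\dots,z_t\in\{-1,1\}^d$ independently and uniformly. For $i\neq j$, Hoeffding's inequality~\cite{Hoe63} gives $\Pr[\,|\langle z_i,z_j\rangle|>\delta d\,]\le2e^{-\delta^2d/2}$. Since $t(t-1)e^{-\delta^2d/2}<1$, we can fix vectors with $|\langle z_i,z_j\rangle|\le a:=\lfloor\delta d\rfloor$ for all $i\ne j$.

Each side of $R$ is a copy of $\Z_{2d}^d$. Let $h_j(x)\in\{0,\dots,2d-1\}$ be $\langle x,z_j\rangle$ modulo $2d$. The matching $M_j$ joins each left vertex $x$ with $a\le h_j(x)<d$ to the right vertex $x+z_j$. The function $h_j$ takes all $2d$ values equally often, so $r=(d-a)N/(2d)$, which is in the stated range.

Since $\langle z_j,z_j\rangle=d$, every right vertex $y\in V(M_j)$ has $h_j(y)\ge d+a$. On the other hand, if $x\in V(M_j)$ is a left vertex and $i\ne j$, then $h_j(x)+\langle z_i,z_j\rangle$ lies in $[0,d+a)$. So $h_j(x+z_i)<d+a$, and the right vertex $x+z_i$ is not in $V(M_j)$.
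\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
Apply Lemma~\ref{lem:rs} with $\delta=\epsilon/4$ and the largest $d$ such that $4(2d)^d\le n$. Then $d=\Theta(\log n/\log\log n)$ and $N=\Omega(n/d)$, so $\delta^2tN=n^{1+\Omega_\epsilon(1/\log\log n)}$. Suppose that a protocol as in the lemma has cost $s$ with $s+1\le\delta^2tN$. We derive a contradiction.

\smallskip\noindent\textbf{The input.} Give each vertex $v$ of $R$ a new twin $v'$, and add isolated vertices to reach $n$. Alice gets a set $A$ that contains each edge of $R$ independently with probability $\delta$. Independently, choose $j\in\{1,\dots,t\}$ uniformly. Bob gets the edges $vv'$ for the $2N-2r$ vertices $v$ of $R$ outside $V(M_j)$. The resulting graph $G$ is bipartite. These $2N-2r$ vertices cover all of its edges except those in $A\cap M_j$, so
\begin{equation}\label{eq:opt}
\E[\tau(G)]\le2N-2r+\delta r\le(1+3\delta/2)N.
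\end{equation}

\smallskip\noindent\textbf{A message rules out few edges.} Fix the coins of the protocol. For a message $\pi$ that Alice sends with probability $q_\pi>0$, let $F_\pi$ be the set of edges of $R$ that are absent from every input on which she sends $\pi$. She sends $\pi$ only if $A\cap F_\pi=\emptyset$, so $q_\pi\le(1-\delta)^{|F_\pi|}\le2^{-\delta|F_\pi|}$. There are fewer than $2^{s+1}$ messages, and hence
\[
\delta\cdot\E|F_\pi|\le\sum_\pi q_\pi\log_2\frac1{q_\pi}\le s+1\le\delta^2tN.
\]
The matchings are edge-disjoint and $j$ is independent of $\pi$, so $\E|M_j\cap F_\pi|=\E|F_\pi|/t\le\delta N$.

\smallskip\noindent\textbf{Bob must cover the rest.} His output depends only on $\pi$ and $j$, and it is valid for every input of Alice that leads to $\pi$. It therefore covers $M_j\setminus F_\pi$ as well as his own edges. Together these edges form a matching, so the expected size of the output is at least
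\[
(2N-2r)+r-\delta N\ge(3/2-\delta)N.
\]
This bound survives averaging over the coins. But by~\eqref{eq:opt} and the assumed ratio, the expected size is at most $(3/2-4\delta)(1+3\delta/2)N<(3/2-\delta)N$, a contradiction.
\end{proof}

The input above is that of~\cite{DGR25}, except that Alice's edges are kept independently instead of in subsets of a fixed size. Independence gives the bound on $q_\pi$ at once, which is what shortens the argument.

\section{Proof of the Main Theorem}\label{sec:main}

The theorem now follows from Lemmas~\ref{lem:approx} and~\ref{lem:lower}.

\begin{theorem*}[restated]
\maintheorem
\end{theorem*}

\begin{proof}
Algorithm~\ref{alg:main} sends $n$-bit messages and always outputs a vertex cover of $G$. By Lemma~\ref{lem:approx}, its expected ratio is at most $2-2^{-k+1}$. For $k=2$ this equals $3/2$, and Lemma~\ref{lem:lower} gives the stated cost for any smaller constant ratio.
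\end{proof}

\end{document}
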